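\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\PM}{\mathrm{PM}^{(2)}}
\newcommand{\NPM}{\mathrm{NPM}^{(2)}}
\newcommand{\Ts}{T_{\mathrm{sub}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}

\title[Antichains, Kim's lemma and treeless theories]{The antichain tree property, Kim's lemma and treeless theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanson asked whether the antichain tree property always yields a failure of Kim's lemma for strongly bi-invariant types. We show that the answer is yes for treeless theories and no in general. In a treeless theory, TP$_2$ already implies that a single formula realizes every finite graph as a pattern of inconsistency. On the other hand, we construct a homogeneous ternary structure which has the antichain tree property and satisfies Kim's lemma both for strongly bi-invariant types and for pairs of bi-invariant types. As a corollary, the antichain tree property does not imply the existence of a weave or of a grid, and it does not imply $\PM$.
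\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

Several classes of theories have been proposed as common generalizations of NTP$_2$ and NSOP$_1$. Each is defined by omitting a pattern: the antichain tree property (ATP) of Ahn and Kim \cite{AK}, the comb tree property (CTP) of Mutchnik \cite{Mut}, the bizarre tree property (BTP) of Kruckman and Ramsey \cite{KR}, or the weaves and grids of Hanson \cite{Han25}. All of these patterns follow from Bailetti's property $\PM$ \cite{Bai24}, which asks for one formula realizing every finite graph. Writing NWP and NGP for the theories without weaves and without grids, we have
\[
\mathrm{NTP}_2\subseteq \mathrm{NBTP}\subseteq \mathrm{NCTP}\subseteq \mathrm{NATP}\cap\mathrm{NWP},\qquad
\mathrm{NATP}\cup\mathrm{NWP}\subseteq \mathrm{NGP}\subseteq\NPM .
\]
See \cite{Kim26} for a recent account, and \cite{Bai26} for $\PM$ in the setting of NSOP theories.

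A basic test of such a class is whether it is characterized by a form of Kim's lemma. Hanson found such characterizations for NCTP \cite{Han23} and for NWP \cite{Han25}. For NATP the search was begun by Kim and Lee \cite{KL}. Hanson proved that NATP implies Kim's lemma for strongly bi-invariant types, and asked whether the converse holds \cite[Question 1.6]{Han23}. The closest result in that direction is his theorem that this form of Kim's lemma fails in the presence of a grid \cite{Han25}. As far as we know, it has remained open whether ATP implies the existence of a weave, the existence of a grid, or even $\PM$.

We settle these questions. The deciding issue is whether the theory can see the shape of an antichain, that is, the arrangement of its meets. Kaplan, Ramsey and Simon \cite{KRS} introduced treetop indiscernibles and treeless theories to make this idea precise, and they used it to prove that treeless NSOP$_1$ theories are simple. We show that all the classes above coincide when shapes are invisible. We then use visible shapes to build a counterexample.

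Section \ref{prelim} recalls the definitions and the results that we cite. In Section \ref{collapse}, we prove that every treeless theory with TP$_2$ is $\PM$ (Theorem \ref{dichotomy}). So Hanson's question has a positive answer for treeless theories, and in particular for binary ones. In Section \ref{example}, we construct the theory $\Ts$ of a generic tree with a sort for subtrees, and we check that it has ATP. In Section \ref{kim}, we prove that $\Ts$ satisfies Kim's lemma for strongly bi-invariant types and for pairs of bi-invariant types (Theorem \ref{main}). This answers Hanson's question negatively, and shows that $\Ts$ is NWP, NGP and $\NPM$. The theory $\Ts$ eliminates quantifiers in a finite ternary relational language, so by Section \ref{collapse} its arity is as small as possible.

\section{Patterns, invariant types and treetops}\label{prelim}

We work in a monster model $\M$ of a complete theory $T$. Tuples are finite unless we say otherwise.

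\subsection{Patterns}

For a formula $\varphi(x;y)$, let $D_\varphi(y,y')$ be the formula $\neg\exists x\,(\varphi(x;y)\wedge\varphi(x;y'))$.

\begin{defn}
The formula $\varphi$ \emph{realizes} a graph $G$ if there are tuples $(b_v)_{v\in G}$ such that $D_\varphi(b_u,b_v)$ holds for every edge $uv$, and $\{\varphi(x;b_v):v\in Z\}$ is consistent for every independent set $Z$.
\begin{enumerate}
\item $T$ has \emph{TP$_2$} if some formula realizes the disjoint union of infinitely many infinite cliques.
\item $T$ has \emph{ATP} if some formula realizes the comparability graph of $\omega^{<\omega}$.
\item $T$ is $\PM$ if some formula realizes every finite graph.
\end{enumerate}
\end{defn}

By compactness, $\varphi$ realizes $G$ as soon as it realizes all finite induced subgraphs of $G$.

A \emph{grid} consists of a formula $\varphi$, a number $k$ and tuples $(b_{i,j})_{i,j<\omega}$ such that the instances of $\varphi$ are consistent along each chain of the product order and $k$-inconsistent along each antichain. A \emph{weave} (a $(k,1,1)$-weave of depth $\omega$ for some $k$, in the terms of \cite{Han25}) is a similar family indexed by $(2\times 2)^\omega$, consistent along right-combs and $k$-inconsistent along up-combs. Here a finite sequence is a right-comb if each term splits from all the later terms at one place, where it takes a value $(0,\varepsilon)$ and they all take the value $(1,\varepsilon)$. Up-combs are defined by exchanging the two coordinates. Clearly a $\PM$ theory has both a grid and a weave.

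\subsection{Invariant types}

Let $M$ be a set of parameters and $p(y)$ a global $M$-invariant type. A formula $\varphi(x;y)\in L(M)$ is \emph{consistent along} $p$ if $\{\varphi(x;a_i):i<\omega\}$ is consistent, where $a_i\models p|_{Ma_{<i}}$.

\begin{defn}[\cite{Han23}]
The type $p$ is \emph{bi-invariant} over $M$ if, whenever $a\models p|_{Mb}$, the type $\tp(b/Ma)$ extends to a global $M$-invariant type. It is \emph{strongly bi-invariant} if every $p^{\otimes n}$ is bi-invariant.
\end{defn}

Consider the following statement about global $M$-invariant types $p,q$ with $p|_M=q|_M$:
\begin{equation*}\tag{$*$}
\text{every formula over $M$ that is consistent along $p$ is consistent along $q$.}
\end{equation*}
\emph{Kim's lemma for strongly bi-invariant types} says that $(*)$ holds, over every set $M$, whenever $p$ is strongly bi-invariant. \emph{Kim's lemma for pairs of bi-invariant types} says that $(*)$ holds, over every set $M$, whenever $p$ and $q$ are both bi-invariant.

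\begin{fact}\label{hanson}\leavevmode
\begin{enumerate}
\item \cite[Proposition 1.7]{Han23} NATP theories satisfy Kim's lemma for strongly bi-invariant types.
\item \cite{Han25} If $T$ has a grid, then $(*)$ fails for some model $M$ and some $M$-coheirs $p,q$ such that $p^{\otimes\omega}$ is an heir over $M$. Such a $p$ is strongly bi-invariant.
\item \cite{Han25} If $T$ has a weave, then Kim's lemma for pairs of bi-invariant types fails.
\end{enumerate}
\end{fact}

Hanson's question is whether ATP implies a failure of $(*)$ over a model, with $p$ strongly bi-invariant.

\subsection{Treeless theories}

Let $I$ be a structure. A family $(a_i)_{i\in I}$ is \emph{$I$-indiscernible} over $B$ if $\tp(a_{\bar\imath}/B)$ depends only on the quantifier-free type of $\bar\imath$. To \emph{extract} such a family from $(c_i)_{i\in I}$ is to choose it so that, for each quantifier-free type, every $L(B)$-formula true of all the tuples $c_{\bar\imath}$ with $\bar\imath$ of that type is true of the corresponding tuples $a_{\bar\imath}$. Extraction is possible for the following index structures.
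\begin{enumerate}
\item The tree $\omega^{\le\omega}$ with its order, its meet, the lexicographic order and a predicate for the set $\omega^\omega$ of leaves \cite[Section 3.1]{KRS}. The resulting families are the \emph{treetop indiscernibles}.
\item The set $\Q\times\Q$ with the two coordinatewise quasi-orders, by two applications of Ramsey's theorem. We call the resulting families \emph{indiscernible arrays}.
\item The generic ordered graph \cite{NR,Sco}. Here we will allow the tuples $c_i$ to be infinite.
\end{enumerate}
We also use the extraction of mutually indiscernible sequences \cite[Section 1]{Che14}.

\begin{defn}[{\cite[Section 3.2]{KRS}}]
$T$ is \emph{treeless} if, for every treetop indiscernible $(a_\eta)_{\eta\in\omega^{\le\omega}}$, the sequence $(a_\eta)_{\eta\in\omega^\omega}$, ordered lexicographically, is indiscernible over $a_\emptyset$.
\end{defn}

Stable theories and binary theories are treeless \cite{KRS}.

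\section{From \texorpdfstring{TP$_2$}{TP2} to \texorpdfstring{$\PM$}{PM(2)}}\label{collapse}

Throughout this section $T$ is treeless. We first show that a parameter cannot detect a homogeneous division of an indiscernible sequence into blocks. We then apply this twice, once to pass from TP$_2$ to ATP and once to pass from ATP to $\PM$.

\subsection{Merging blocks}

The next proof attaches to each leaf a parameter that records how the other leaves branch away from it. This device comes from the proof in \cite{KRS} that treeless theories are $2$-dependent.

\begin{lem}\label{blocks}
Let $(u_{j,r})_{j,r\in\Q}$ be an indiscernible sequence, ordered lexicographically, and let $B$ be a set. Suppose that, for $(j_1,r_1)<\dots<(j_n,r_n)$, the type of $(u_{j_1,r_1},\dots,u_{j_n,r_n})$ over $B$ depends only on $n$ and on the set $\Delta=\{k<n:j_k=j_{k+1}\}$. Then the sequence is indiscernible over $B$.
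\end{lem}

\begin{proof}
We may assume that $B$ is a finite tuple $c$. Let $p_{n,\Delta}$ be the common type of the tuples $(u_{j_1,r_1},\dots,u_{j_n,r_n},c)$ with pattern $\Delta$. We must show that it does not depend on $\Delta$.

Let $(v_\nu)_{\nu\in\omega^\omega}$ be an indiscernible sequence with the same EM-type as $(u_{j,r})$. For leaves $\nu_1<_{lex}\dots<_{lex}\nu_n<_{lex}\lambda$, put
\[
\Delta(\bar\nu,\lambda)=\{k<n:\nu_k\wedge\lambda=\nu_{k+1}\wedge\lambda\}.
\]
For each leaf $\lambda$ there is $c_\lambda$ such that
\begin{equation*}\tag{$\dagger$}
(v_{\nu_1},\dots,v_{\nu_n},c_\lambda)\models p_{n,\Delta(\bar\nu,\lambda)}\quad\text{for all such }\bar\nu.
\end{equation*}
Indeed, by compactness it is enough to treat the subtuples of one tuple $\bar\nu$. The length $j_k$ of $\nu_k\wedge\lambda$ is non-decreasing in $k$. Hence $u_{j_k,k}\mapsto v_{\nu_k}$ is elementary, and we can take the image of $c$ under an automorphism extending it.

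Place $(v_\lambda,c_\lambda)$ at each leaf $\lambda$, place arbitrary tuples at the other nodes, and extract a treetop indiscernible. It still satisfies $(\dagger)$, because $\Delta(\bar\nu,\lambda)$ is determined by the quantifier-free type of $(\bar\nu,\lambda)$. By treelessness its leaves form an indiscernible sequence. Since every subset of $\{1,\dots,n-1\}$ has the form $\Delta(\bar\nu,\lambda)$, the types $p_{n,\Delta}$ are all equal.
\end{proof}

\begin{lem}\label{array}
Suppose $(w_{s,j})_{s,j\in\Q}$ is an indiscernible array over $B$ and, ordered lexicographically, is an indiscernible sequence over $\emptyset$. Then, for $s_1<\dots<s_n$, the type of $(w_{s_1,j_1},\dots,w_{s_n,j_n})$ over $B$ does not depend on $j_1,\dots,j_n$.
\end{lem}

\begin{proof}
For $1\le k\le n$, fix an order embedding $\sigma_k$ of the lexicographic order $\Q\times\Q$ into the rational interval $(k,k+1)$. Put $u_{j,r}=(w_{\sigma_k(j,r),j})_{1\le k\le n}$. This sequence satisfies the hypotheses of Lemma \ref{blocks}, so it is indiscernible over $B$. The tuples $((j_k,0))_{k}$ and $((0,j_k))_{k}$ have the same order type, and therefore
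\[
(w_{\sigma_k(j_k,0),\,j_k})_{1\le k\le n}\equiv_B(w_{\sigma_k(0,j_k),\,0})_{1\le k\le n}.
\]
As the array is indiscernible over $B$, the left side has the type of $(w_{s_k,j_k})_k$ and the right side has the type of $(w_{s_k,0})_k$.
\end{proof}

\subsection{From TP$_2$ to ATP}

Let $\Phi(w;y)$ be a formula and $D(y,y')$ a symmetric formula, both over a finite set $C$. A \emph{$(\Phi,D)$-square of size $n$} is a family $(y_{t,j})_{t,j<n}$ such that $D(y_{t,j},y_{t,j'})$ holds for $j\ne j'$, and $\{\Phi(w;y_{t,f(t)}):t<n\}$ is consistent for every $f:n\to n$.

\begin{lem}\label{dominate}
Suppose there are $(\Phi,D)$-squares of all finite sizes. Then for every $n$ there are a $(\Phi,D)$-square $(y_{t,j})$ of size $n$ and a tuple $c$ such that $\Phi(w;c)$ is consistent and $D(c,y_{t,j})$ holds for all $t,j$.
\end{lem}

\begin{proof}
For an equivalence relation $E$ on $\{1,\dots,N\}$, let $\sigma_E(z,w_1,\dots,w_N)$ be the formula which says:
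\begin{quote}
$\Phi(w;z)$ is consistent, and there are tuples $y_K$, one for each $E$-class $K$, which are $D$-related to each other and to $z$, such that $\Phi(w_k;y_K)$ holds whenever $k\in K$.
\end{quote}
Call $\bar w=(w_1,\dots,w_N)$ \emph{sortable} if $\exists z\,\sigma_E(z,\bar w)$ holds for every $E$.

Sortable tuples of every length $N$ exist. To see this, take a large square and reserve a row for each $E$. In that row choose different positions for $z$ and for the $y_K$. For each $k$, the requirements on $w_k$ involve one entry from each reserved row, so they are consistent.

Subtuples of sortable tuples are sortable. So there is a $C$-indiscernible sequence $(w_{s,j})_{s,j\in\Q}$, ordered lexicographically, all of whose increasing tuples are sortable. By compactness there is $c$ such that
\[
\models\sigma_E(c,w_{s_1,j_1},\dots,w_{s_N,j_N})
\]
for every increasing tuple, where $E$ is the relation $j_k=j_l$. Extract an indiscernible array over $Cc$. This preserves both the displayed property and the indiscernibility of the lexicographic sequence. By Lemma \ref{array}, the single tuple $\bar w=(w_{1,0},\dots,w_{N,0})$ now satisfies $\sigma_E(c,\bar w)$ for \emph{every} $E$.

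Take $N=n^n$ and index $\bar w$ by the functions $f:n\to n$. For $t<n$, let $E_t$ be the relation $f(t)=g(t)$. The witnesses for $\sigma_{E_t}(c,\bar w)$ form a row $(y_{t,j})_{j<n}$ with $\Phi(w_f;y_{t,f(t)})$ for all $f$. These $n$ rows form the required square.
\end{proof}

\begin{prop}\label{atp}
If $\varphi(x;y)$ witnesses TP$_2$, then $\varphi$ realizes the comparability graph of every tree.
\end{prop}

\begin{proof}
Write $D=D_\varphi$, and let $U_n$ be the disjoint union of $n$ cliques of size $n$. To \emph{substitute} a graph for a vertex $v$ is to replace $v$ by that graph and to join each new vertex to the neighbours of $v$. Given a finite graph $G$ in which some vertices are marked, let $G[n]$ be the result of substituting $U_n$ for each marked vertex. Call $G$ \emph{good} if $\varphi$ realizes $G[n]$ for all $n$. By TP$_2$, a single marked vertex is good.

Suppose $G$ is good and $v$ is marked. We claim that each of the following operations gives a good graph:
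\begin{enumerate}[(a)]
\item unmark $v$;
\item substitute for $v$ two non-adjacent marked vertices;
\item substitute for $v$ two adjacent vertices, one marked and one unmarked.
\end{enumerate}
For (a) and (b) this is clear, since $U_n$ has a vertex and $U_{2n}$ contains two disjoint, non-adjacent copies of $U_n$.

For (c), fix $n$. Let $H=(G-v)[n]$, and let $H_v\subseteq H$ be the set of vertices arising from neighbours of $v$. By compactness, there are tuples $(b_u)_{u\in H}$ which, for every $m$, extend to a realization of $H$ with $U_m$ in the place of $v$. Let $\mathcal Z$ be the set of independent subsets of $H\setminus H_v$, let $w=(x_Z)_{Z\in\mathcal Z}$, and put
\[
\Phi(w;y)=\bigwedge_{u\in H_v}D(y,b_u)\ \wedge\bigwedge_{Z\in\mathcal Z}\Bigl(\varphi(x_Z;y)\wedge\bigwedge_{u\in Z}\varphi(x_Z;b_u)\Bigr).
\]
The copies of $U_m$ give $(\Phi,D)$-squares of all sizes. Let $c$ and $(y_{t,j})_{t,j<n}$ be as in Lemma \ref{dominate}. Use $c$ for the new unmarked vertex, and use the square for the copy of $U_n$ at the new marked vertex. All edges are then $D$-related. An independent set either lies in $H$, or consists of some $Z\in\mathcal Z$ together with $c$ or with at most one entry from each row of the square. In each case the corresponding instances of $\varphi$ are consistent. This proves the claim.

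Now, by induction on the size of a finite non-empty forest $F$, substituting the unmarked comparability graph of $F$ for a marked vertex preserves goodness. We use (a) if $F$ is a point, (b) if $F$ is disconnected, and (c) to split off the root of $F$ otherwise. So $\varphi$ realizes the comparability graph of every finite forest, and compactness finishes the proof.
\end{proof}

\subsection{From ATP to $\PM$}

\begin{thm}\label{dichotomy}
Every treeless theory is either NTP$_2$ or $\PM$. More precisely, if $\varphi(x;y)$ witnesses TP$_2$, then the formula
\[
\psi(y;x,z)=\varphi(x;y)\wedge D_\varphi(y,z)
\]
realizes every finite graph.
\end{thm}

\begin{proof}
Write $D=D_\varphi$. By Proposition \ref{atp} and extraction, there is a treetop indiscernible $(a_\eta)_{\eta\in\omega^{\le\omega}}$ realizing the comparability graph of $\omega^{\le\omega}$. By treelessness its leaves form an indiscernible sequence.

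Consider the nodes $\langle j\rangle$ and the leaves $\langle j,r,0,0,\dots\rangle$. If we choose, for each $j$, either the node $\langle j\rangle$ or all of these leaves above it, we get an antichain. Let $\Gamma$ be the generic ordered graph. By compactness there are tuples $x_v$, $e_v$ and $\ell_{v,r}$, for $v\in\Gamma$ and $r\in\Q$, such that:
\begin{enumerate}
\item $(\ell_{v,r})$ is an indiscernible sequence in the lexicographic order;
\item $D(e_v,\ell_{v,r})$ holds for all $v,r$;
\item $\varphi(x_u;\ell_{v,r})$ holds if $u$ and $v$ are adjacent, and $\varphi(x_u;e_v)$ holds otherwise.
\end{enumerate}
Two extractions, each preserving what precedes it, allow us to assume also that:
\begin{enumerate}\setcounter{enumi}{3}
\item the rows $(\ell_{v,r})_{r\in\Q}$ are mutually indiscernible over $\{x_u,e_u:u\in\Gamma\}$;
\item the family $\bigl(x_v,e_v,(\ell_{v,r})_{r\in\Q}\bigr)_{v\in\Gamma}$ is $\Gamma$-indiscernible.
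\end{enumerate}

Let $G$ be a finite graph. Choose distinct vertices $i_v,j_v\in\Gamma$, for $v\in G$, so that every $i_u$ is less than every $j_v$, the $j_v$ form an independent set, and $i_u$ is adjacent to $j_v$ exactly when $uv$ is an edge of $G$. We show that $\psi$ realizes $G$ with the parameters $(x_{i_v},\ell_{j_v,0})$.

If $uv$ is an edge, then $\varphi(x_{i_u};\ell_{j_v,0})$ holds by (3). So $\varphi(x_{i_u};y)\wedge D(y,\ell_{j_v,0})$ is inconsistent, as required.

Now let $Z\subseteq G$ be independent, and put $B=\{x_{i_v}:v\in Z\}$. By genericity of $\Gamma$, the set $\{j_v:v\in Z\}$ extends to an independent set $Y$ of order type $\Q$ which lies above $\{i_v:v\in Z\}$ and has no edges to it. By (1), (4) and (5), the sequence $(\ell_{j,r})_{j\in Y,r\in\Q}$ satisfies the hypotheses of Lemma \ref{blocks} over $B$. It is therefore indiscernible over $B$. Consider the formula
\[
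\theta(z_1,\dots,z_{|Z|})=\exists y\Bigl(\bigwedge_{v\in Z}\varphi(x_{i_v};y)\wedge\bigwedge_{k}D(y,z_k)\Bigr).
\]
It holds of any $|Z|$ entries from a single row $j\in Y$, with $y=e_j$ as a witness. So it holds of the entries $\ell_{j_v,0}$, $v\in Z$. This says that the instances of $\psi$ indexed by $Z$ are consistent.
\end{proof}

\begin{cor}\label{treelesscor}
For treeless theories, and in particular for binary theories, the classes NTP$_2$, NBTP, NCTP, NATP, NWP, NGP and $\NPM$ coincide. A treeless theory belongs to them if and only if it satisfies Kim's lemma for strongly bi-invariant types.
\end{cor}

\begin{proof}
The classes all lie between NTP$_2$ and $\NPM$, so the first statement follows from Theorem \ref{dichotomy}. The second follows from Fact \ref{hanson}(1) and (2).
\end{proof}

Since $\PM$ implies SOP$_1$, and an NSOP$_1$ theory which is NTP$_2$ is simple, Theorem \ref{dichotomy} strengthens the result of \cite{KRS} that treeless NSOP$_1$ theories are simple.

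\section{The generic tree with subtrees}\label{example}

In this section we construct our example. All amalgams will be built from the heights of meets, following the familiar description of trees by ultrametrics.

\subsection{Heights}

The language has a sort of \emph{nodes} and a sort of \emph{subtrees}. For each node $t$ and each element $z$ of either sort, it gives a node $t\wedge z$. Let $T_0$ be the universal theory which says:
\begin{enumerate}
\item the nodes form a meet-tree, that is, a meet-semilattice in which the elements below any given element are linearly ordered;
\item if $s$ is a subtree and $u\le t$ are nodes, then $t\wedge s\le t$ and $u\wedge s=u\wedge(t\wedge s)$.
\end{enumerate}
Write $t\in s$ for $t\wedge s=t$. Then (2) says that the nodes in $s$ form a downward closed set, and that $t\wedge s$ is the greatest of them below $t$. We allow either sort to be empty, and we write $\langle X\rangle$ for the substructure generated by $X$.

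\begin{lem}\label{terms}
Let $X$ be a subset of a model of $T_0$. Every node of $\langle X\rangle$ has the form $t\wedge z$ with $t,z\in X$. The quantifier-free type of $X$ is determined by the equalities between its subtrees and by the relations $t\wedge z\le t\wedge z'$, for $t,z,z'\in X$.
\end{lem}

\begin{proof}
The axioms give $t\wedge(u\wedge s)=(t\wedge u)\wedge s$. So every term has the form $t\wedge z_1\wedge\dots\wedge z_n$, and this is the least of the comparable nodes $t\wedge z_k$. Finally, $t\wedge z\le t'\wedge z'$ holds if and only if $t\wedge z\le t\wedge t'$ and $t\wedge z\le t\wedge z'$.
\end{proof}

\begin{defn}
Let $P$ be a set whose elements are labelled as nodes or subtrees, and let $\Lambda$ be a linear order. A \emph{height system} on $P$ assigns a value $(t|z)\in\Lambda$ to each node $t$ and element $z$, so that for all nodes $t,u$ and all $z$:
\begin{enumerate}
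\item[(H1)] $(t|u)=(u|t)$ and $(t|z)\le(t|t)$;
\item[(H2)] $\min\{(t|z),(t|u)\}=\min\{(u|z),(t|u)\}$.
\end{enumerate}
We refer to this instance of (H2) as the instance $(t,u;z)$.
\end{defn}

If $h$ is a strictly increasing map from the nodes of a model of $T_0$ to $\Lambda$, then $(t|z)=h(t\wedge z)$ is a height system, since both sides of (H2) are equal to $h(t\wedge u\wedge z)$. There is also a converse.

\begin{lem}\label{heights}
Given a height system on $P$, there are a model of $T_0$ and a sort-preserving map $\iota$ from $P$ into it, injective on subtrees, such that
\[
\iota t\wedge\iota z\le\iota t\wedge\iota z'\iff(t|z)\le(t|z').
\]
\end{lem}

\begin{proof}
Consider the pairs $(t,\lambda)$, where $t\in P$ is a node and $\lambda\le(t|t)$. Identify $(t,\lambda)$ with $(u,\lambda)$ when $\lambda\le(t|u)$. This is an equivalence relation by (H1) and (H2). Take its classes as nodes, keep the subtrees of $P$, and define
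\[
[t,\lambda]\wedge[u,\mu]=[t,\min\{\lambda,\mu,(t|u)\}],\qquad[t,\lambda]\wedge s=[t,\min\{\lambda,(t|s)\}].
\]
These operations are well defined by (H2). The nodes below $[t,\lambda]$ are the $[t,\mu]$ with $\mu\le\lambda$, and they are ordered by $\mu$. The axioms of $T_0$ follow. Put $\iota t=[t,(t|t)]$ and $\iota s=s$. Then $\iota t\wedge\iota z=[t,(t|z)]$.
\end{proof}

\begin{rem}\label{orders}
Suppose $X$ and the $X_i$ are partial orders which agree on their overlaps, and $X_i\cap X_j\subseteq X$ for $i\neq j$. Then the union of the orders has no cycle, because an excursion through $X_i\setminus X$ can be replaced by one step inside $X$. So the union extends to a linear order.
\end{rem}

\subsection{The theory}

\begin{prop}\label{fraisse}
The finite models of $T_0$ form a uniformly locally finite Fra\"iss\'e class.
\end{prop}

\begin{proof}
Uniform local finiteness follows from Lemma \ref{terms}. It remains to amalgamate finite models $B$ and $C$ over a substructure $A=B\cap C$, which may be empty. By Remark \ref{orders}, there are height systems on $B$ and $C$, given by strictly increasing maps, that agree on $A$. Add a least element $-\infty$ to $\Lambda$. For a node $t\in B\setminus A$ and $z\in C\setminus A$, define
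\[
(t|z)=\max_{a}\ \min\{(t|a),(a|z)\},
\]
where $a$ ranges over the nodes of $A$ and the empty maximum is $-\infty$. Do the same with $B$ and $C$ exchanged. The formula is also valid when $t\in A$, with the maximum attained at $a=t$.

Condition (H1) is clear. Up to symmetry, there are two kinds of instances $(t,u;z)$ of (H2) that lie in neither $B$ nor $C$.

Suppose first that $t,u\in B$ and $z\in C\setminus A$. Then the instance follows from the formula and the instances $(t,u;a)$ in $B$.

Suppose next that $t\in B\setminus A$ and $u\in C\setminus A$, and let $\lambda=(t|u)$. If $\lambda=-\infty$ there is nothing to prove. Otherwise choose $a$ with $\lambda\le(t|a)$ and $\lambda\le(u|a)$. The instances $(t,a;z)$ and $(u,a;z)$ are already known, and they give
\[
\min\{(t|z),\lambda\}=\min\{(a|z),\lambda\}=\min\{(u|z),\lambda\}.
\]

So we have a height system on $B\cup C$. Lemmas \ref{terms} and \ref{heights} turn it into a finite amalgam.
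\end{proof}

Let $\Ts$ be the theory of the Fra\"iss\'e limit. It is $\aleph_0$-categorical and eliminates quantifiers \cite[Section 7.4]{Hod}, and every small model of $T_0$ embeds in its monster model. By Lemma \ref{terms}, it also eliminates quantifiers in the language of the ternary relations $t\wedge z\le t\wedge z'$.

\begin{prop}\label{hasatp}
$\Ts$ has ATP.
\end{prop}

\begin{proof}
Embed the meet-tree $\omega^{<\omega}$ in the nodes of $\M$. For $\eta=\langle i_1,\dots,i_n\rangle$, let
\[
c_\eta=\langle0,i_1,0,i_2,\dots,0,i_n\rangle,\qquad d_\eta=c_\eta{}^\frown\langle0\rangle .
\]
Then $d_\eta\le c_\nu$ if and only if $\eta\lhd\nu$. Let $\varphi(s;c,d)$ be the formula $c\in s\wedge d\notin s$, in a subtree variable $s$. If $\eta\lhd\nu$, then $\varphi(s;c_\eta,d_\eta)\wedge\varphi(s;c_\nu,d_\nu)$ is inconsistent, since $s$ is downward closed.

Let $X$ be a finite non-empty antichain. The downward closure of $\{c_\eta:\eta\in X\}$ in $\omega^{<\omega}$ contains no $d_\eta$ with $\eta\in X$. Adjoining this set as a subtree gives a model of $T_0$. So $\{\varphi(s;c_\eta,d_\eta):\eta\in X\}$ is consistent by quantifier elimination.
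\end{proof}

\section{Kim's lemma in the generic tree with subtrees}\label{kim}

In this section $T=\Ts$, and we prove the following theorem.

\begin{thm}\label{main}
Let $M$ be any set of parameters, and let $p,q$ be global $M$-invariant types with $p|_M=q|_M$. Suppose that $p$ is bi-invariant, and that at least one of $p^{\otimes2}$ and $q$ is bi-invariant. Then every formula over $M$ that is consistent along $p$ is consistent along $q$.
\end{thm}

We may assume that $M=\dcl(M)$, so that $M$ is a substructure. The letters $m,m'$ will always denote nodes of $M$.

\subsection{Nodes and invariant types}

Call a node $t$ \emph{inner} if $t\le m$ for some $m$, and \emph{outer} otherwise. Call $t$ \emph{immediate} if the chain of all nodes $t\wedge m$ has no greatest element. This includes the case where $M$ has no nodes. Immediate nodes are outer, and the outer nodes form an upward closed set.

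\begin{lem}\label{nodes}\leavevmode
\begin{enumerate}
\item If $t\wedge u$ is outer, then $t\wedge m=u\wedge m$ for all $m$.
\item If $t$ is immediate, then $t\wedge m\in M$ for all $m$. If moreover $u\wedge m=t\wedge m$ for all $m$, as happens when $u\equiv_Mt$, then $u$ and $t\wedge u$ are immediate.
\item If $t<u$ are inner and no $m$ satisfies $t\le m\le u$, then $t\equiv_Mu$.
\item If the $X_i$ are substructures containing $M$, then every inner node of $\langle\bigcup_iX_i\rangle$ belongs to some $X_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The nodes $t\wedge m$ and $t\wedge u$ are comparable, and $t\wedge u\not\le m$. So $t\wedge m=t\wedge u\wedge m$. The same holds with $t$ and $u$ exchanged.

(2) Choose $m'$ with $t\wedge m<t\wedge m'$. Then $t\wedge m=m\wedge m'\in M$. For the second statement, $(t\wedge u)\wedge m=t\wedge m$ for all $m$.

(3) Fix $m\ge u$. For $z\in M$, the node $m\wedge z\in M$ is either less than $t$ or greater than $u$. In the first case $t\wedge z=u\wedge z=m\wedge z$. In the second case $t\wedge z=t$ and $u\wedge z=u$. Now apply quantifier elimination.

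(4) By Lemma \ref{terms}, such a node is $t\wedge z$ with $t\in X_i$ and $z\in X_j$. If it lies below $m$, then it is the smaller of $m\wedge t\in X_i$ and $m\wedge z\in X_j$.
\end{proof}

\begin{lem}\label{invariant}
Let $t$ be an outer node, and let $u$ be a node such that $\tp(u/Mt)$ extends to a global $M$-invariant type. Then $t\not\le u$. If $t$ is not immediate, then $t\wedge u$ is inner.
\end{lem}

\begin{proof}
We first find $t'\equiv_Mt$ which is incomparable with $t$ and such that, if $t$ is not immediate, then $t\wedge t'$ is inner. Take a height system on $\langle M,t\rangle$ given by a strictly increasing map. If $t$ is not immediate, let $\lambda$ be the greatest of the values $(t|m)$. If $t$ is immediate, insert a new value $\lambda$ into $\Lambda$ just below $(t|t)$. In both cases $(t|m)\le\lambda<(t|t)$ for all $m$. Add a node $t'$ with
\[
(t'|z)=(t|z)\ \text{ for }z\in M,\qquad(t'|t')=(t|t),\qquad(t|t')=\lambda .
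\]
This is a height system on $M\cup\{t,t'\}$. By Lemma \ref{heights} and quantifier elimination, we obtain the required $t'$ in $\M$.

We may assume that $u$ realizes the given invariant type over $Mtt'$, so that $ut\equiv_Mut'$. If $t\le u$, then also $t'\le u$, and so $t$ and $t'$ are comparable, a contradiction. If $t\wedge u$ is outer, then so is $t'\wedge u$. The smaller of these two nodes lies below $t\wedge t'$, which is therefore outer. So $t$ is immediate.
\end{proof}

The next lemma is where the shape of an antichain is used. Three conjugate immediate nodes have outer meets, and strong bi-invariance excludes every arrangement of these meets.

\begin{lem}\label{noimmediate}
If $p^{\otimes2}$ is bi-invariant over $M$ and $a\models p|_M$, then $\langle M,a\rangle$ has no immediate node.
\end{lem}

\begin{proof}
Suppose $t\in\langle M,a\rangle$ is immediate. Let $a^0,a^1,a^2$ begin a Morley sequence in $p$, and let $t^i\in\langle M,a^i\rangle$ correspond to $t$. By Lemma \ref{nodes}(2), the nodes $t^0\wedge t^1$ and $t^1\wedge t^2$ are outer.

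By invariance of $p$ and Lemma \ref{invariant}, we have $t^0\wedge t^1\not\le t^2$. By bi-invariance of $p^{\otimes2}$, the type $\tp(a^0/Ma^1a^2)$ extends to a global $M$-invariant type, so also $t^1\wedge t^2\not\le t^0$. But these two meets lie below $t^1$, so they are comparable, and the smaller one is below all three nodes. This is a contradiction.
\end{proof}

\subsection{Amalgamation along a Morley sequence}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi(x;y)$ be consistent along $p$. By Ramsey's theorem and compactness, there are a Morley sequence $(a^i)_{i<\omega}$ in $p$ and a tuple $b$ such that $\varphi(b;a^0)$ holds and the sequence is indiscernible over $Mb$. Let $(a_i)_{i<\omega}$ be a Morley sequence in $q$. Put
\[
A=\langle M,a^0\rangle,\quad B=\langle M,b\rangle,\quad C=\langle A\cup B\rangle,\quad A_i=\langle M,a_i\rangle,\quad Q=\Bigl\langle\bigcup_{i}A_i\Bigr\rangle .
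\]
For $e\in A$, write $e^i$ and $e_i$ for the corresponding elements of $\langle M,a^i\rangle$ and $A_i$. We will find $b^*$ with $b^*a_i\equiv_Mba^0$ for all $i$, which proves the theorem.

If an $M$-invariant type contains the formula $y=e$, then $e\in\dcl(M)=M$. It follows that $A_i\cap A_j=M$ for $i\ne j$. It also follows that $A\cap B=M$, since $e\in A\cap B$ implies $e^1=e^0$ by indiscernibility.

\begin{claim}\label{pside}
Let $t,u\in A$ and $d\in B$ be nodes.
\begin{enumerate}
\item If $t$ is outer, then $t\not\le d$.
\item If $t\wedge d$ is outer, then $t$ is immediate.
\item If $u$ is inner and $t\le d\le u$, then $t\le m\le u$ for some $m$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
As $p$ is bi-invariant, each of $\tp(a^1/Ma^0)$ and $\tp(a^0/Ma^1)$ extends to a global $M$-invariant type.

(1) If $t\le d$, then $t^0$ and $t^1$ both lie below $d$, so they are comparable. This contradicts Lemma \ref{invariant}.

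(2) Both $t^0\wedge d$ and $t^1\wedge d$ are outer, and the smaller of them lies below $t^0\wedge t^1$. So $t^0\wedge t^1$ is outer, and Lemma \ref{invariant} applies.

(3) Suppose not. Then $t,u\notin M$, so $t<d<u$, and $t\equiv_Mu$ by Lemma \ref{nodes}(3). By indiscernibility, $t^1<d<u^0$ and $t^0<d<u^1$. Since $u^0\equiv_Mt^0$, invariance turns $t^1<u^0$ into $t^1<t^0$. In the same way $t^0<u^1$ gives $t^0<t^1$, a contradiction.
\end{proof}

\begin{claim}\label{qside}
Let $t,u\in A$ be nodes and let $i\ne j$.
\begin{enumerate}
\item If $t_i\wedge u_j$ is outer, then $t$, $u$ and $t\wedge u$ are immediate.
\item If $t$ is outer, then $t_i\not\le u_j$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
(1) We may assume that $i<j$. Then $t$ is immediate by Lemma \ref{invariant}. By Lemma \ref{nodes}(1), $t_i\wedge m=u_j\wedge m$ for all $m$. These nodes lie in $M$, so $t\wedge m=u\wedge m$, and Lemma \ref{nodes}(2) applies.

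(2) If $q$ is bi-invariant, this follows from Lemma \ref{invariant} for either order of $i$ and $j$. Otherwise $p^{\otimes2}$ is bi-invariant, so $A$ has no immediate nodes by Lemma \ref{noimmediate}. Then $t_i\wedge u_j$ is inner by (1), and so it differs from $t_i$.
\end{proof}

Let $C_i$ be an abstract copy of $C$ in which each $e\in A$ is renamed $e_i$ and $B$ is left unchanged. Choose the copies so that $C_i\cap C_j=B$ for $i\neq j$, and $C_i\cap Q=A_i$. We will define a height system on
\[
P=B\cup\bigcup_iA_i .
\]

Divide the outer nodes of $C$ into two kinds. Such a node is \emph{high} if it lies above or at an outer node of $A$, and \emph{middle} otherwise. All outer nodes of $A$ are high. By Claim \ref{pside}(1), all outer nodes of $B$ are middle. We use the same words for the nodes of $C_i$.

\begin{claim}\label{tiers}
There are a linear order $\Lambda=\Lambda_0+\Lambda_1+\Lambda_2$ and strictly increasing maps from the nodes of $Q$ and of each $C_i$ to $\Lambda$, agreeing on overlaps, such that:
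\begin{enumerate}
\item inner nodes have heights in $\Lambda_0$;
\item each middle node of $C$ has a height in $\Lambda_1$, which is the same in every $C_i$;
\item the high nodes of the $C_i$ and the outer nodes of $Q$ have heights in $\Lambda_2$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
The inner nodes are downward closed and the high nodes are upward closed, so we can treat the three parts separately. For $\Lambda_1$, take a linear extension of the order on the middle nodes of $C$. For $\Lambda_2$, apply Remark \ref{orders} to the outer nodes of $Q$ and the high nodes of the $C_i$. This is possible because $B$ has no high nodes.

By Lemma \ref{nodes}(4), the inner nodes of $Q$ and of the $C_i$ all belong to $P$. Any two of them lie together in $Q$ or in some $C_i$. We show that the union of the orders is transitive on them, and then we take $\Lambda_0$ to be a linear extension. The only triples to consider consist of inner nodes $d\in B\setminus M$, $t_i$ and $u_j$, where $t,u\in A\setminus M$ and $i\ne j$.

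If $t_i<d<u_j$, then $t<d<u$ in $C$. By Claim \ref{pside}(3) there is $m$ with $t\le m\le u$, so $t_i<u_j$.

It remains to assume $t_i<u_j$, and to show in $C$ that $u<d$ implies $t<d$, and that $d<t$ implies $d<u$. This is clear if some $m$ lies between $t_i$ and $u_j$. Otherwise $t\equiv_Mu$ by Lemma \ref{nodes}(3). In this case $u\le d\le t$ is impossible: Claim \ref{pside}(3) would give $u\le m\le t$ for some $m$, hence also $t\le m$, and so $t\in M$. Now suppose $u<d$. A node $m\ge d$ lies above $u$, and hence above $t$. So $t$ and $d$ are comparable, and thus $t<d$. Similarly, if $d<t$, then a node $m\ge t$ lies above both $d$ and $u$. So these are comparable, and thus $d<u$.
\end{proof}

For a node $t\in P$ and an element $z\in P$, let $(t|z)$ be the height of $t\wedge z$, computed in whichever of $Q$ and the $C_i$ contains both. This is well defined and satisfies (H1). It satisfies every instance of (H2) that lies in $Q$ or in one $C_i$.

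\begin{claim}\label{htwo}
All instances of (H2) hold in $P$.
\end{claim}

\begin{proof}[Proof of Claim]
A remaining instance involves one element from each of $B\setminus M$, $A_i\setminus M$ and $A_j\setminus M$, where $i\ne j$. Write it as $(v,v';z)$ and let $\lambda=(v|v')$.

\emph{Case 1: $v\wedge v'$ is inner.} Choose $m\ge v\wedge v'$. Then $\lambda\le(v|m)$ and $\lambda\le(v'|m)$. The instances $(v,m;z)$ and $(v',m;z)$ each lie in a single structure, and they give
\[
\min\{(v|z),\lambda\}=\min\{(m|z),\lambda\}=\min\{(v'|z),\lambda\}.
\]

\emph{Case 2: $v=t_i$, $v'=u_j$, $z\in B$, and $t_i\wedge u_j$ is outer.} By Claim \ref{qside}(1), the nodes $t$, $u$ and $t\wedge u$ are immediate.

Suppose first that one of $t\wedge z$ and $u\wedge z$ is not high in $C$. Then it lies strictly below the high node $t\wedge u$, and so $t\wedge z=u\wedge z$. If this node is middle, it has the same height in $C_i$ and in $C_j$. If it is inner, say below $m$, then it is the smaller of $m\wedge t\in M$ and $m\wedge z\in B$. So it belongs to $B$, and again it has the same height in $C_i$ and in $C_j$. Thus $(t_i|z)=(u_j|z)$.

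Suppose instead that both nodes are high. Choose an outer node $e\in A$ with $e\le t\wedge z$. In $Q$, the nodes $e_i$ and $t_i\wedge u_j$ lie below $t_i$, and $e_i\not\le u_j$ by Claim \ref{qside}(2). Hence $t_i\wedge u_j<e_i$, and so $\lambda<(t_i|z)$. Symmetrically $\lambda<(u_j|z)$. Both sides of (H2) are then equal to $\lambda$.

\emph{Case 3: $v=t_i$, $v'=d\in B$, $z\in A_j$, and $t\wedge d$ is outer.} By Claim \ref{pside}(1), the node $t\wedge d$ is middle. So $\lambda=(t_i|d)=(t_j|d)\in\Lambda_1$. By Claim \ref{pside}(2), $t$ is immediate. So $t_i\wedge t_j$ is outer by Lemma \ref{nodes}(2), and hence $(t_i|t_j)>\lambda$. The instance $(t_i,t_j;z)$ in $Q$ and the instance $(t_j,d;z)$ in $C_j$ now give
\[
\min\{(t_i|z),\lambda\}=\min\{(t_j|z),\lambda\}=\min\{(d|z),\lambda\}.
\]
As (H2) is symmetric in its two nodes, this covers all cases.
\end{proof}

Apply Lemma \ref{heights} to $P$. By Lemma \ref{terms}, the resulting map $\iota$ preserves the quantifier-free type of $\bigcup_iA_i$ in $Q$, and the quantifier-free type of $B\cup A_i$ in $C_i$ for each $i$. By quantifier elimination, we can embed the resulting structure in $\M$ so that $\iota$ becomes the identity on $\bigcup_iA_i$. The image $b^*$ of $b$ satisfies $b^*a_i\equiv_Mba^0$ for all $i$, as required.
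\end{proof}

\subsection{Consequences}

\begin{cor}\label{answer}
The theory $\Ts$ has ATP. It satisfies Kim's lemma for strongly bi-invariant types and Kim's lemma for pairs of bi-invariant types. It has no weave and no grid, and it is not $\PM$. In particular,
\[
\mathrm{NWP}\not\subseteq\mathrm{NATP}\qquad\text{and}\qquad\mathrm{NATP}\subsetneq\mathrm{NGP},
\]
and Question 1.6 of \cite{Han23} has a negative answer.
\end{cor}

\begin{proof}
Combine Proposition \ref{hasatp} and Theorem \ref{main} with Fact \ref{hanson}(2) and (3).
\end{proof}

\begin{rem}
The hypothesis on $p^{\otimes2}$ or $q$ in Theorem \ref{main} cannot be dropped. Since ATP implies CTP, \cite[Theorem 1.8]{Han23} gives a failure of $(*)$ in $\Ts$ with $p$ bi-invariant. The only use of this hypothesis was in Claim \ref{qside}(2). So in any such failure, a Morley sequence in $q$ contains a descending chain of immediate nodes.
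\end{rem}

Our example does not separate the last two classes in the hierarchy, and Theorem \ref{dichotomy} shows that no treeless theory can.

\begin{quest}
Is every theory with a grid $\PM$?
\end{quest}

\end{document}
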